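\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{Parabolic De Giorgi Classes with a Single Energy Inequality}
\author{Claude}
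\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularity theory of parabolic De Giorgi classes of order $p>1$ rests on two energy inequalities: one on nested cylinders, and one that transports information from an initial time level. We show that the first alone yields local H\"older continuity, Harnack's inequality and, for the super-class, a weak Harnack inequality in space-time form. The main tool is a pointwise potential estimate, forward in time, which follows from the mean value inequality for truncations. Examples show that the resulting class is strictly larger than the classical one, and that the weak Harnack inequality with data on a single time level fails without the second inequality.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic De Giorgi class is described by one family of inequalities, namely
\[
\int_{K_\rho(y)}|D(u-k)_\pm|^p\dx\le\frac{\gamma}{(R-\rho)^p}\int_{K_R(y)}(u-k)_\pm^p\dx,
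\]
where $k$ is any level and $K_\rho(y)\subset K_R(y)$ are any concentric cubes in the domain. Nothing else is needed for De Giorgi's theorem on H\"older continuity \cite{DG}, or for the Harnack inequality of DiBenedetto and Trudinger \cite{DT}.

The parabolic theory, which starts with Ladyzhenskaya, Solonnikov and Ural'tseva \cite{LSU}, employs two families. The first, \eqref{eq:A} below, is the counterpart of the inequality above and gives local boundedness. The second, \eqref{eq:B}, compares $\int(u-k)^p_\pm\dx$ with its value at an earlier time, and serves to carry measure information forward. Following Liao \cite{Liao}, we denote by $\fA_p$ the class defined by the first family and by $\fB_p$ the class defined by both.

H\"older continuity was obtained in \cite{LSU} for $p=2$. Harnack's inequality is due to Wang \cite{W} for $p=2$ and to Gianazza and Vespri \cite{GV} for general $p$. Extensions to metric spaces are found in \cite{KMMP,MS}, and a quantitative intermediate value lemma in \cite{Gue}. Liao proved H\"older continuity in $\fB_p$ by Moser's method and a weak Harnack inequality in the super-class $\fB_p^-$ \cite[Theorems 5.1 and 6.2]{Liao}. He also noted that for H\"older continuity it is enough to have \eqref{eq:B} for one of the two signs \cite[Section 5.2]{Liao}. To our knowledge, all results of this kind assume some form of \eqref{eq:B}.

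The purpose of this note is to remove that assumption. For every $p>1$ we prove that
\begin{itemize}
\item functions in $\fA_p$ are locally H\"older continuous (Theorem~\ref{thm:holder});
\item non-negative functions in $\fA_p$ satisfy Harnack's inequality (Theorem~\ref{thm:harnack});
\item non-negative functions in $\fA_p^-$ satisfy a weak Harnack inequality (Theorem~\ref{thm:weak}).
\end{itemize}
The waiting times are arbitrary, and the corresponding theorems in \cite{Liao} follow from these statements.

The new step is taken in Section~\ref{S:3}. There we show that the mean value inequality recalled in Section~\ref{S:2}, since it holds for \emph{all} truncations, prevents a function from increasing in time by more than a Riesz type potential of its spatial gradient. For sub-solutions, one-sided Poincar\'e inequalities of a similar nature are obtained by testing the equation (cf.\ \cite{BM,GM}); here no equation is available. In Section~\ref{S:4} we derive an expansion of positivity, from which the main theorems follow in Sections~\ref{S:5} and~\ref{S:6}. Section~\ref{S:7} is concerned with sharpness. We exhibit a member of $\fA_p$ that violates \eqref{eq:B} for both signs. We show that in $\fA_p^-$ the space-time average in the weak Harnack inequality cannot be replaced by an average over one time level. We also prove a converse of the weak Harnack inequality.

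\subsection{Notations and Definitions}
Throughout, $p>1$ and $E\subset\R^N\times\R$ is open. We write $K_\rho(y)=\{x:|x-y|_\infty<\rho\}$ and $K_\rho=K_\rho(0)$. For $z=(y,s)$ we put
\[
Q_{\rho,\tau}(z)=K_\rho(y)\times(s-\tau,s],\qquad Q_\rho(z)=Q_{\rho,\rho^p}(z).
\]
The spatial gradient is $D$, the space-time measure is $\mathrm{d}z$, averages are denoted by $\fint$, and $(u-k)_\pm=\max\{\pm(u-k),0\}$.

We use the homogeneous classes of \cite{Liao}. Let $u$ lie in $L^\infty_tL^p_x\cap L^p_tW^{1,p}_x$ on each cylinder compactly contained in $E$. Then $u\in\fA_p^\pm(E,\gamma)$ means that
\begin{equation}\label{eq:A}
\begin{aligned}
\essup_{s-\tau<t<s}\int_{K_\rho(y)}(u-k)_\pm^p(\cdot,t)\dx&+\int_{Q_{\rho,\tau}(z)}|D(u-k)_\pm|^p\dz\\
&\le\Big[\frac{\gamma}{(R-\rho)^p}+\frac{\gamma}{T-\tau}\Big]\int_{Q_{R,T}(z)}(u-k)_\pm^p\dz
\end{aligned}
\end{equation}
whenever $Q_{R,T}(z)\Subset E$, $0<\rho<R$, $0<\tau<T$ and $k\in\R$. The class $\fB_p^\pm(E,\gamma)$ consists of those $u\in\fA_p^\pm(E,\gamma)$ which are continuous in time with values in $L^p_{\rm loc}$ and also satisfy
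\begin{equation}\label{eq:B}
\begin{aligned}
\essup_{s-T<t<s}\int_{K_\rho(y)}(u-k)_\pm^p(\cdot,t)\dx&\le\int_{K_R(y)}(u-k)_\pm^p(\cdot,s-T)\dx\\
&\quad+\frac{\gamma}{(R-\rho)^p}\int_{Q_{R,T}(z)}(u-k)_\pm^p\dz .
\end{aligned}
\end{equation}
Finally $\fA_p=\fA_p^+\cap\fA_p^-$ and $\fB_p=\fB_p^+\cap\fB_p^-$. These classes are invariant under translations, under $(x,t)\mapsto(\lambda x,\lambda^pt)$, and under $u\mapsto\lambda u+k$ for $\lambda>0$. The map $u\mapsto-u$ exchanges the two signs.

The \emph{data} are $N$, $p$ and $\gamma$. Unless otherwise stated, $C$ and $c$ are positive constants depending on the data only. Inclusions between cylinders will often be checked by means of $a^p+b^p\le(a+b)^p$ for $a,b\ge0$.

\section{Mean Value Inequalities for Functions in $\fA_p^\pm$}\label{S:2}

Let $\cQ=K\times(T_0,T_1]$, where $K$ is a cube, and let $\Gamma\ge1$. We say that $v\in L^1(T_0,T_1;W^{1,1}(K))$ has the \emph{mean value property} in $\cQ$ with constant $\Gamma$ if
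\begin{equation}\label{eq:M}
\essup_{Q_r(z)}(v-k)_+\le\Gamma\fint_{Q_{2r}(z)}(v-k)_+\dz\qquad\text{for all }Q_{2r}(z)\subset\cQ\text{ and }k\in\R .
\end{equation}
The only result on De Giorgi classes that our main theorems take from the literature is the classical local boundedness estimate. We need the following special case of \cite[Theorem 2.1]{Liao}.

\begin{theorem}\label{thm:bd}
There is $\Gamma\ge1$, depending only on the data, such that for $u\in\fA_p^\pm(E,\gamma)$ the function $\pm u$ has the mean value property with constant $\Gamma$ in every $\cQ\Subset E$.
\end{theorem}

The stability of De Giorgi classes under convex composition was studied in \cite{DBG} and \cite[Section 3]{Liao}. For \eqref{eq:M} it takes a simple form.

\begin{lemma}\label{lem:convex}
Let $\Phi:\R\to\R$ be convex, non-decreasing and Lipschitz. If $v$ has the mean value property in $\cQ$, then so does $\Phi(v)$, with the same constant.
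\end{lemma}

\begin{proof}
Fix $k$ and $Q_{2r}(z)\subset\cQ$. Put $\psi=(\Phi-k)_+$ and $S=\essup_{Q_r(z)}v<\infty$. We must show that $\psi(S)\le\Gamma\fint_{Q_{2r}(z)}\psi(v)\dz$. Let $a\ge0$ be the slope of a supporting line of $\psi$ at $S$. If $a=0$, then $\psi\ge\psi(S)$ and the claim is clear. If $a>0$, set $l=S-\psi(S)/a$. Then $\psi(\xi)\ge a(\xi-l)_+$ for all $\xi$, with equality at $\xi=S$, and the claim follows from \eqref{eq:M} at the level $l$.
\end{proof}

\section{Time Propagation of Upper Bounds}\label{S:3}

In this section $v$ has the mean value property in $\cQ=K\times(T_0,T_1]$, and constants depend only on $N$, $p$ and $\Gamma$. For $z_o=(x_o,t_o)$ and $r>0$ we introduce two cylinders in the future of $z_o$,
\[
V_r(z_o)=K_{2r}(x_o)\times\big(t_o,t_o+(8r)^p\big],\qquad
W_r(z_o)=K_r(x_o)\times\big(t_o+(4r)^p,t_o+(8r)^p\big],
\]
and the potential
\[
\bI_r(z_o)=\sum_{j=0}^\infty r_j\fint_{V_{r_j}(z_o)}|Dv|\chi_{\cQ}\dz,\qquad r_j=2^{-j}r .
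\]
By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_{\R^{N+1}}\bI_r\dz=2r\int_{\cQ}|Dv|\dz .
\end{equation}
The following estimate is our substitute for \eqref{eq:B}.

\begin{theorem}\label{thm:potential}
For almost every $z_o\in\cQ$ and every $r>0$ with $K_{2r}(x_o)\subset K$,
\[
v\le v(z_o)+C\,\bI_r(z_o)\qquad\text{a.e. in }W_r(z_o)\cap\cQ .
\]
\end{theorem}

\subsection{Propagation at a Fixed Scale}
In the next lemma the bound $k$ is reproduced with coefficient one. This will allow us to use the lemma on infinitely many scales.

\begin{lemma}\label{lem:scale}
Let $h=(2r)^p$, $0<b-a\le(8r)^p$ and $Z=K_{2r}(y)\times(a-h,b]\subset\cQ$. If $v\le k$ a.e. in $K_{r/2}(y)\times(a-h,a]$, then
\[
v\le k+Cr^{1-N-p}\int_Z|Dv|\dz\qquad\text{a.e. in }K_r(y)\times(a,b].
\]
\end{lemma}

\begin{proof}
Let $m(t)=\fint_{K_{r/2}(y)}v(\cdot,t)\dx$. For a.e.\ $t$, Poincar\'e's inequality gives
\[
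\int_{K_{2r}(y)}|v(\cdot,t)-m(t)|\dx\le C(N)\,r\int_{K_{2r}(y)}|Dv(\cdot,t)|\dx .
\]
Hence, for every $t'\in(a,b]$,
\begin{equation}\label{eq:poincare}
\fint_{Q_{2r}(y,t')}|v-m|\dz\le e:=C(N)\,r^{1-N-p}\int_Z|Dv|\dz .
\end{equation}
Divide $(a,b]$ into $n=\lceil8^p\Gamma\rceil$ equal parts by points $a=t_0<\dots<t_n=b$. Each part has length at most $r^p/\Gamma\le h/(2\Gamma)$. Define
\[
k_0=k,\qquad k_i=\max\Big\{k_{i-1},\ \essup_{K_r(y)\times(t_{i-1},t_i]}v\Big\}\quad(1\le i\le n).
\]
Since $K_r(y)\times(t_{i-1},t_i]\subset Q_r(y,t_i)$, these numbers are finite by \eqref{eq:M}. By the hypothesis and the definition of the $k_i$, we have $m\le k_{i-1}$ a.e. in $(a-h,t_{i-1}]$ and $m\le k_i$ a.e. in $(t_{i-1},t_i]$. Now apply \eqref{eq:M} in $Q_{2r}(y,t_i)$ at the level $k_{i-1}$, and then \eqref{eq:poincare}:
\begin{align*}
k_i-k_{i-1}&\le\Gamma\fint_{Q_{2r}(y,t_i)}(v-k_{i-1})_+\dz
\le\frac{\Gamma}{h}\int_{t_i-h}^{t_i}(m-k_{i-1})_+\dt+\Gamma e\\
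&\le\frac{\Gamma(t_i-t_{i-1})}{h}(k_i-k_{i-1})+\Gamma e
\le\frac12(k_i-k_{i-1})+\Gamma e .
\end{align*}
Thus $k_i-k_{i-1}\le2\Gamma e$, and so $k_n\le k+2n\Gamma e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potential}}
We telescope over dyadic scales, as is customary when passing from a Poincar\'e inequality to a pointwise estimate (cf.\ \cite{HK}). Lebesgue measure is doubling for the parabolic distance $\max\{|x-y|_\infty,|t-s|^{1/p}\}$. Hence almost every $z_o$ is a Lebesgue point of $v$ for this distance, and at such a point
\begin{equation}\label{eq:lebesgue}
\lim_{\rho\to0}\fint_{V_\rho(z_o)}|v-v(z_o)|\dz=0 .
\end{equation}
We may assume $t_o+(4r)^p<T_1$, since otherwise $W_r(z_o)\cap\cQ$ is empty. Then $V_{r_j}(z_o)\subset\cQ$ for $j\ge1$. Put
\[
S_j=\essup_{W_{r_j}(z_o)\cap\cQ}v,\qquad j\ge0 .
\]
For $j\ge1$, the set $W_{r_j}(z_o)$ is covered by finitely many cylinders $Q_{r_j}(x_o,t)$ with $Q_{2r_j}(x_o,t)\subset V_{r_j}(z_o)$. Therefore \eqref{eq:M} at the level $v(z_o)$ gives
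\[
S_j\le v(z_o)+4^p\Gamma\fint_{V_{r_j}(z_o)}|v-v(z_o)|\dz .
\]
These $S_j$ are thus finite, and $\limsup_{j\to\infty}S_j\le v(z_o)$ by \eqref{eq:lebesgue}.

For $j\ge0$ we use Lemma~\ref{lem:scale} with centre $x_o$, radius $r_j$, and
\[
a=t_o+(4r_j)^p,\qquad b=\min\{t_o+(8r_j)^p,T_1\},\qquad k=S_{j+1}.
\]
Its hypothesis holds because $a-(2r_j)^p\ge t_o+(2r_j)^p$, so that
\[
K_{r_j/2}(x_o)\times\big(a-(2r_j)^p,a\big]\subset W_{r_{j+1}}(z_o).
\]
Moreover $Z\subset V_{r_j}(z_o)\cap\cQ$. We obtain
\[
S_j\le S_{j+1}+Cr_j\fint_{V_{r_j}(z_o)}|Dv|\chi_{\cQ}\dz .
\]
Summation over $j$ gives $S_0\le v(z_o)+C\,\bI_r(z_o)$. \qed

\section{Expansion of Positivity for Functions in $\fA_p^-$}\label{S:4}

Fix $0<\theta_1<\theta_2<\theta_3$. Given $(y,s)$ and $\rho>0$, set
\begin{equation}\label{eq:P}
\begin{gathered}
P=K_{2\rho}(y)\times(s,s+\theta_3\rho^p],\\
P^-=K_\rho(y)\times(s,s+\theta_1\rho^p],\qquad
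P^+=K_\rho(y)\times(s+\theta_2\rho^p,s+\theta_3\rho^p].
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:expansion}
Let $u\in\fA_p^-(E,\gamma)$ be non-negative in $P\Subset E$. Assume that $M>0$, $\alpha\in(0,1]$ and
\[
|[u\ge M]\cap P^-|\ge\alpha|P^-| .
\]
Then
\[
u\ge c_o\alpha^dM\qquad\text{a.e. in }P^+ .
\]
Here $d>1$ depends only on the data, and $c_o\in(0,1)$ only on the data and $\theta_1,\theta_2,\theta_3$.
\end{proposition}

The plan is that of \cite[Section 6]{Liao}: find a small region of positivity whose size is a power of $\alpha$, and then double it repeatedly. In \cite{Liao} both steps rely on \eqref{eq:B}, and the first also on the clustering lemma of \cite{DBGV}. Here both will come from one consequence of Theorem~\ref{thm:potential}.

\subsection{From Measure to Pointwise Information}
We use a discrete version of $\ln_+(M/u)$. The idea of estimating a logarithm by superposing the energy inequalities of truncations is taken from \cite{DBG}; see also \cite{KL} and \cite[Lemma 3.3]{Liao}.

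\begin{lemma}\label{lem:log}
There is $C_o>0$, depending only on the data, with the following property. Let $\cQ=Q_{\rho,\tau}(y,s)$ and $\cQ'=Q_{R,T}(y,s)\Subset E$, where $R-\rho\ge\ell$ and $T-\tau\ge\ell^p$ for some $\ell>0$. Let $u\in\fA_p^-(E,\gamma)$ be non-negative in $\cQ'$, and let $u\ge M>0$ a.e. on a set $A\subset\cQ$ of positive measure. Let $r>0$ be such that $K_{2r}(x)\subset K_\rho(y)$ for all $(x,t)\in A$. If an integer $n\ge2$ satisfies
\begin{equation}\label{eq:n}
n^{1-\frac1p}\ge C_o\,\frac r\ell\,\frac{|\cQ'|}{|A|},
\end{equation}
then there is $z_o\in A$ such that $u\ge2^{-n}M$ a.e. in $W_r(z_o)\cap\cQ$.
\end{lemma}

\begin{proof}
Let $k_i=2^{-i}M$ and
\[
v=\sum_{i=0}^{n-1}\frac{(u-k_i)_-}{k_i}.
\]
This is a convex, non-decreasing, Lipschitz function of $-u$. By Theorem~\ref{thm:bd} and Lemma~\ref{lem:convex}, it has the mean value property in $\cQ$ with a constant independent of $n$. Moreover $v=0$ a.e. on $A$, and
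\begin{equation}\label{eq:large}
v\ge n-\sum_{i=0}^{n-1}2^{i-n}>n-1\ge\frac n2\qquad\text{on }[u\le2^{-n}M].
\end{equation}
We have $|Dv|=|Du|\sum_ik_i^{-1}\chi_{[u<k_i]}$ a.e., and this geometric sum is at most twice its largest term. Since $(u-k_i)_-\le k_i$ in $\cQ'$, the inequality $\eqref{eq:A}_-$ yields
\[
\int_{\cQ}|Dv|^p\dz\le2^p\sum_{i=0}^{n-1}k_i^{-p}\int_{\cQ}|D(u-k_i)_-|^p\dz\le\frac{2^{p+1}\gamma\,n}{\ell^p}|\cQ'| .
\]
By H\"older's inequality, $\int_{\cQ}|Dv|\dz\le Cn^{1/p}|\cQ'|/\ell$. In view of \eqref{eq:fubini}, the bound $\bI_r\le2r|A|^{-1}\int_{\cQ}|Dv|\dz$ holds on a subset of $A$ of positive measure. In this subset we choose $z_o$ such that $v(z_o)=0$ and Theorem~\ref{thm:potential} applies. Then
\[
v\le C_1n^{\frac1p}\,\frac r\ell\,\frac{|\cQ'|}{|A|}\qquad\text{a.e. in }W_r(z_o)\cap\cQ,
\]
with $C_1$ depending only on the data. If $C_o=2C_1$, the right-hand side is at most $n/2$ by \eqref{eq:n}. The conclusion follows from \eqref{eq:large}.
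\end{proof}

\begin{lemma}\label{lem:step}
There is $\eta\in(0,\frac14]$, depending only on the data, with the following property. Suppose
\[
|x'-x|_\infty\le r,\qquad(18r)^p\le t'-t\le(31r)^p,
\]
and let $u\in\fA_p^-(E,\gamma)$ be non-negative in $K_{10r}(x)\times(t-2r^p,t']\Subset E$. If $u\ge M>0$ a.e. in $Q_r(x,t)$, then $u\ge\eta M$ a.e. in $Q_{2r}(x',t')$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:log} with radius $4r$, with $\ell=r$, and with
\[
A=Q_r(x,t),\qquad\cQ=K_{9r}(x)\times(t-r^p,t'],\qquad\cQ'=K_{10r}(x)\times(t-2r^p,t'] .
\]
As $|\cQ'|/|A|\le10^N(31^p+2)$, condition \eqref{eq:n} holds for some $n\ge2$ depending only on the data. For every $z_o\in A$ we have
\[
W_{4r}(z_o)\supset K_{3r}(x)\times\big(t+(16r)^p,\,t-r^p+(32r)^p\big]\supset Q_{2r}(x',t').
\]
Since also $Q_{2r}(x',t')\subset\cQ$, we may take $\eta=2^{-n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:expansion}}
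By invariance we take $(y,s)=(0,0)$ and $\rho=1$. In this proof $c$ and $c_1$ may also depend on the $\theta_i$. Since $p>1$, we can fix $r_*\in(0,\frac1{10}]$, depending only on $p$ and $\theta_2-\theta_1$, such that
\begin{equation}\label{eq:rstar}
(26r_*)^p+(18r_*)^p\Big(1+\frac2{r_*}\Big)\le\theta_2-\theta_1 .
\end{equation}

\emph{Step 1. A small cylinder of positivity.} The set $A=[u\ge M]\cap P^-\cap[t>\frac12\alpha\theta_1]$ has measure at least $\frac12\alpha|P^-|$. We use Lemma~\ref{lem:log} with $n=2$ and
\[
\cQ=K_{3/2}\times(\tfrac12\alpha\theta_1,\theta_3],\qquad\cQ'=P,\qquad\ell=\alpha\min\big\{\tfrac12,(\tfrac12\theta_1)^{1/p}\big\}.
\]
Its hypotheses hold for all $r\le c_1\alpha^2$, with a suitable $c_1\in(0,r_*]$. Choose the integer $m\ge0$ for which
\[
r:=2^{-m}r_*\in(\tfrac12c_1\alpha^2,\,c_1\alpha^2].
\]
We obtain $z_o=(x_o,t_o)\in A$ such that $u\ge M/4$ a.e. in $W_r(z_o)$; this set lies in $\cQ$ by \eqref{eq:rstar}. In particular, $u\ge M/4$ a.e. in $Q_r(x_o,s_0)$, where $s_0=t_o+(8r)^p$.

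\emph{Step 2. Doubling the radius.} Let $\rho_i=2^ir$ and $s_{i+1}=s_i+(18\rho_i)^p$. For $0\le i\le m$,
\[
(8\rho_i)^p\le s_i\le\theta_1+(8r_*)^p+(18r_*)^p\le\theta_1+(26r_*)^p<\theta_2 .
\]
Hence $K_{10\rho_i}(x_o)\times(s_i-2\rho_i^p,s_{i+1}]\subset P$ for $i<m$. Applying Lemma~\ref{lem:step} $m$ times, we find
\[
u\ge\tfrac14\eta^mM\qquad\text{a.e. in }Q_{r_*}(x_o,s_m).
\]

\emph{Step 3. Reaching $P^+$.} Let $(x,t)\in P^+$ and $J=\lfloor(t-s_m)/(18r_*)^p\rfloor$. By \eqref{eq:rstar},
\[
20\le\frac2{r_*}\le J\le J_*:=\frac{\theta_3}{(18r_*)^p}.
\]
Divide the segment from $(x_o,s_m)$ to $(x,t)$ into $J$ equal parts. Each spatial increment is at most $2/J\le r_*$. Each time increment lies between $(18r_*)^p$ and $(1+\frac1J)(18r_*)^p\le(31r_*)^p$. All division points belong to $K_1\times[s_m,\theta_3]$, so the cylinders required by Lemma~\ref{lem:step} with radius $r_*$ lie in $P$. After $J$ applications we have $u\ge\frac14\eta^{m+J_*}M$ a.e. in $Q_{r_*}(x,t)$.

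Countably many such cylinders cover $P^+$. Finally,
\[
\eta^m=(r/r_*)^{\log_2(1/\eta)}\ge c\,\alpha^d\qquad\text{with }d=2\log_2(1/\eta),
\]
and $d$ depends only on the data. \qed

\section{H\"older Continuity for Functions in $\fA_p$}\label{S:5}

A member of one of the classes $\fA_p^\pm$ may jump in time, as pointed out in \cite[Section 2]{Liao}. A member of both cannot.

\begin{theorem}\label{thm:holder}
There are $C>1$ and $\beta\in(0,1)$, depending only on the data, such that every $u\in\fA_p(E,\gamma)$ satisfies
\[
\essosc_{Q_\rho(z)}u\le C\Big(\frac\rho R\Big)^\beta\essosc_{Q_R(z)}u\qquad\text{whenever }0<\rho<R\text{ and }Q_R(z)\Subset E .
\]
In particular, $u$ has a locally H\"older continuous representative.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:holder}}
Let $Q_{2\rho}(z)\Subset E$. Denote by $\mu^+$ and $\mu^-$ the essential supremum and infimum of $u$ over this cylinder. They are finite by Theorem~\ref{thm:bd}, and we may assume $\omega=\mu^+-\mu^->0$. With $(\theta_1,\theta_2,\theta_3)=(1,2^p-1,2^p)$ we can arrange in \eqref{eq:P} that $P=Q_{2\rho}(z)$ and $P^+=Q_\rho(z)$.

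Both $u-\mu^-$ and $\mu^+-u$ belong to $\fA_p^-(E,\gamma)$ and are non-negative in $P$. One of them is at least $\omega/2$ on at least half of $P^-$. By Proposition~\ref{prop:expansion}, that function is at least $2^{-d-1}c_o\omega$ a.e. in $P^+$. In either case
\[
\essosc_{Q_\rho(z)}u\le(1-2^{-d-1}c_o)\essosc_{Q_{2\rho}(z)}u .
\]
Iteration along the radii $2^{-j}R$ proves the theorem, with $2^{-\beta}=1-2^{-d-1}c_o$. \qed

\subsection{A Reverse H\"older Inequality for the Gradient}
Theorem~\ref{thm:potential} also shows that in $\fA_p$ the spatial gradient controls the full space-time oscillation.

\begin{proposition}
If $u\in\fA_p(E,\gamma)$ and $Q_{16r}(z)\Subset E$, then
\[
c\,\Big(\fint_{Q_{r/2}(z)}|Du|^p\dz\Big)^{\frac1p}\le\frac1r\essosc_{Q_r(z)}u\le C\fint_{Q_{16r}(z)}|Du|\dz .
\]
\end{proposition}

\begin{proof}
The first inequality follows from $\eqref{eq:A}_+$ with $k=\essinf_{Q_r(z)}u$. For the second, let $z=(y,s)$, $\cQ=Q_{16r}(z)$ and $A=K_r(y)\times(s-(16r)^p,s-(9r)^p)$. For $z_o\in A$ we have $Q_r(z)\subset W_{2r}(z_o)$. Adding the estimates of Theorem~\ref{thm:potential} for $u$ and $-u$ gives $\essosc_{Q_r(z)}u\le C\,\bI_{2r}(z_o)$ for a.e.\ $z_o\in A$. Now average over $A$ and use \eqref{eq:fubini}.
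\end{proof}

\section{Harnack's Inequalities for Functions in $\fA_p$}\label{S:6}

Members of $\fA_p$ are identified with their continuous representatives.

\begin{theorem}\label{thm:harnack}
Let $0<\theta_0<\theta_1<\theta_2<\theta_3$, and let $u\in\fA_p(E,\gamma)$ be non-negative in $K_{4\rho}(y)\times(s,s+\theta_3\rho^p]\Subset E$. Then
\[
\sup_{K_\rho(y)\times(s+\theta_0\rho^p,\,s+\theta_1\rho^p]}u\le C\inf_{K_\rho(y)\times(s+\theta_2\rho^p,\,s+\theta_3\rho^p]}u,
\]
where $C$ depends only on the data and $\theta_0,\dots,\theta_3$.
\end{theorem}

We deduce this from a weak Harnack inequality, which requires only $\eqref{eq:A}_-$.

\subsection{Weak Harnack Inequality for Functions in $\fA_p^-$}

\begin{theorem}\label{thm:weak}
Let $P$ and $P^\pm$ be as in \eqref{eq:P}, and let $u\in\fA_p^-(E,\gamma)$ be non-negative in $P\Subset E$. Then
\begin{equation}\label{eq:weak}
\Big(\fint_{P^-}u^q\dz\Big)^{\frac1q}\le C\essinf_{P^+}u .
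\end{equation}
Here $q\in(0,1)$ depends only on the data, and $C$ only on the data and $\theta_1,\theta_2,\theta_3$.
\end{theorem}

\begin{proof}
Take any $L>c_o^{-1}\essinf_{P^+}u$. By Proposition~\ref{prop:expansion},
\[
|[u\ge M]\cap P^-|\le(L/M)^{1/d}|P^-|\qquad\text{for all }M>0 .
\]
With $q=1/(2d)$ this gives
\[
\fint_{P^-}u^q\dz\le L^q+qL^{2q}\int_L^\infty M^{-q-1}\,\mathrm{d}M=2L^q .
\]
Let $L$ decrease to $c_o^{-1}\essinf_{P^+}u$.
\end{proof}

\begin{remark}\label{rem:slice}
For non-negative $u\in\fB_p^-(E,\gamma)$, \cite[Theorem 6.2]{Liao} provides $q,\delta_o\in(0,1)$ and $C$, depending on the data, such that
\begin{equation}\label{eq:slice}
\Big(\fint_{K_\rho(y)}u^q(\cdot,s)\dx\Big)^{\frac1q}\le C\essinf_{K_{2\rho}(y)}u(\cdot,t)\qquad\text{for }\tfrac12\delta_o\rho^p<t-s<\delta_o\rho^p,
\end{equation}
whenever $K_{4\rho}(y)\times(s,s+(4\rho)^p]\Subset E$. This can be recovered from Proposition~\ref{prop:expansion}, for any $\delta_o\in(0,1)$ and with $C$ depending also on $\delta_o$. Indeed, suppose $u(\cdot,s)>M$ on a fraction $\alpha$ of $K_\rho(y)$. By $\eqref{eq:B}_-$, we have $u(\cdot,t)>c\alpha M$ on a fraction $\alpha/2$ of $K_\rho(y)$ for $0<t-s<c\alpha^{p+1}\rho^p$; see \cite[Proposition 4.1 and Remark 4.1]{Liao}. Proposition~\ref{prop:expansion} with radius $2\rho$ then bounds the infimum in \eqref{eq:slice} from below by a multiple of $\alpha^{1+(p+2)d}M$, and one integrates in $M$ as above. We shall see in Theorem~\ref{thm:ex2} that \eqref{eq:slice} is false in $\fA_p^-$.
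\end{remark}

\subsection{Proof of Theorem~\ref{thm:harnack}}
We first lower the exponent in \eqref{eq:M} by a standard device. We claim that if $u\ge0$ in $Q_R(z')\Subset E$, then
\begin{equation}\label{eq:lq}
u^q(z')\le C\fint_{Q_R(z')}u^q\dz .
\end{equation}
Let $R-\delta(\zeta)$ be the parabolic distance from $\zeta$ to $z'$, and let $\bar\zeta$ maximize $\delta^{N+p}u^q$ over the closure of $Q_R(z')$. We may assume that the maximum is positive. The cylinder $Q_{\delta(\bar\zeta)/2}(\bar\zeta)$ lies in $Q_R(z')$. On it $\delta\ge\delta(\bar\zeta)/2$, and hence $u\le2^{(N+p)/q}u(\bar\zeta)$. By Theorem~\ref{thm:bd},
\[
u(\bar\zeta)\le\Gamma\fint_{Q_{\delta(\bar\zeta)/2}(\bar\zeta)}u\dz\le C\,\frac{u^{1-q}(\bar\zeta)}{\delta(\bar\zeta)^{N+p}}\int_{Q_R(z')}u^q\dz .
\]
Since $R^{N+p}u^q(z')\le\delta(\bar\zeta)^{N+p}u^q(\bar\zeta)$, this proves \eqref{eq:lq}.

Now let $z'\in K_\rho(y)\times(s+\theta_0\rho^p,s+\theta_1\rho^p]$ and $R=\rho\min\{1,\theta_0^{1/p}\}$. Then $Q_R(z')\subset K_{2\rho}(y)\times(s,s+\theta_1\rho^p]$. It remains to combine \eqref{eq:lq} with Theorem~\ref{thm:weak}, used with $2\rho$ and $2^{-p}\theta_i$ in place of $\rho$ and $\theta_i$. \qed

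\section{Sharpness of the Results}\label{S:7}

The first example shows that Theorems~\ref{thm:holder} and~\ref{thm:harnack} cannot be reduced to the known results for $\fB_p$, or for $\fA_p^\pm\cap\fB_p^\mp$, by enlarging $\gamma$.

\begin{theorem}\label{thm:ex1}
For every $N\ge1$ and $p>1$ there are $\gamma>0$ and $u\in\fA_p(\R^{N+1},\gamma)$ such that $u\notin\fB_p^+(\R^{N+1},\gamma')\cup\fB_p^-(\R^{N+1},\gamma')$ for every $\gamma'>0$.
\end{theorem}

The second shows that in $\fA_p^-$ positivity in measure at a single time level gives no uniform lower bound at later times.

\begin{theorem}\label{thm:ex2}
Let $N\ge1$, $p>1$ and $E=\R^N\times(-\infty,1)$. There is $\gamma=\gamma(N,p)$ such that for every $\varepsilon\in(0,1)$ some $u\in\fA_p^-(E,\gamma)$ satisfies
\[
0\le u\le1,\qquad u(\cdot,t)\to1\ \text{ in }L^1_{\rm loc}(\R^N)\text{ as }t\downarrow0,\qquad u\le\varepsilon\ \text{ for }t\ge\varepsilon .
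\]
Consequently, there are no constants $q$, $\delta_o$, $C$ for which \eqref{eq:slice} holds for all non-negative members of $\fA_p^-(E,\gamma)$, even if null sets of times are disregarded.
\end{theorem}

\subsection{A Criterion for Membership in $\fA_p^-$}

\begin{lemma}\label{lem:criterion}
Let $u,|Du|\in L^p_{\rm loc}(E)$ and $\Lambda\ge2$. Suppose that for all $k\in\R$ and $Q_{\Lambda r}(z)\Subset E$ the function $v=(u-k)_-$ satisfies
\begin{equation}\label{eq:star}
\essup_{Q_r(z)}v^p+r^{-N}\int_{Q_r(z)}|Dv|^p\dz\le\Lambda r^{-N-p}\int_{Q_{\Lambda r}(z)}v^p\dz .
\end{equation}
Then $\eqref{eq:A}_-$ holds with $\gamma=\gamma(N,p,\Lambda)$.
\end{lemma}

\begin{proof}
Given the cylinders in \eqref{eq:A}, let $r=\min\{R-\rho,(T-\tau)^{1/p}\}/(\Lambda+1)$. Tile $\R^N\times(-\infty,s]$, up to a null set, by a grid of cylinders $Q_r(z_i)$, and keep those that meet $Q_{\rho,\tau}(z)$. The corresponding $Q_{\Lambda r}(z_i)$ lie in $Q_{R,T}(z)$, and their overlap is bounded in terms of $N$, $p$ and $\Lambda$. Multiply \eqref{eq:star} at $z_i$ by $(2r)^N$ and sum over $i$. This bounds the left-hand side of $\eqref{eq:A}_-$ by $C(N,p,\Lambda)\,r^{-p}\int_{Q_{R,T}(z)}v^p\dz$, as required.
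\end{proof}

A first consequence is a converse of Theorem~\ref{thm:weak}: once the gradient estimate is granted, the weak Harnack inequality characterizes $\fA_p^-$.

\begin{proposition}
Let $u$ be locally bounded in $E$, with $|Du|\in L^p_{\rm loc}(E)$, and let it satisfy $\eqref{eq:A}_-$ with the first term on the left omitted. Take $(\theta_1,\theta_2,\theta_3)=(1,2^p-1,2^p)$. Suppose that \eqref{eq:weak} holds for $u-k$, with fixed $q$ and $C$, whenever $k\in\R$ and $u\ge k$ in $P\Subset E$. Then $u\in\fA_p^-(E,\gamma')$ for some $\gamma'$ depending only on the data, $q$ and $C$.
\end{proposition}

\begin{proof}
In this proof constants may depend on those in \eqref{eq:weak}. Let $v=(u-k)_-$ and $S(r)=\essup_{Q_r(z)}v$. Take $P=Q_{2\rho}(z)$, so that $P^+=Q_\rho(z)$, and suppose $S(\rho)>0$. The function $w=u-k+S(2\rho)$ satisfies $w\ge S(2\rho)-v\ge0$ in $P$, and $\essinf_{P^+}w=S(2\rho)-S(\rho)$. By Chebyshev's inequality, $v\le C\fint_Pv\dz$ on at least half of $P^-$. So \eqref{eq:weak} for $w$ gives, with some $C_*>1$,
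\[
S(2\rho)-C\fint_Pv\dz\le C_*\big(S(2\rho)-S(\rho)\big).
\]
Thus $S(\rho)\le\vartheta S(2\rho)+C\fint_Pv\dz$ with $\vartheta=1-1/C_*$, and this is also true if $S(\rho)=0$.

Let $Q_{2r}(z)\Subset E$ and $r\le r_1<r_2\le2r$. Use the last inequality with $2\rho=r_2-r_1$ and with the vertex ranging over $Q_{r_1}(z)$. We get
\[
S(r_1)\le\vartheta S(r_2)+\frac{C}{(r_2-r_1)^{N+p}}\int_{Q_{2r}(z)}v\dz .
\]
Since $S$ is bounded and $\vartheta<1$, the iteration lemma \cite[Lemma 6.1]{Giusti} yields $S(r)\le C\fint_{Q_{2r}(z)}v\dz$. Together with H\"older's inequality and the assumed gradient estimate, this implies \eqref{eq:star}.
\end{proof}

Both examples depend only on $(x_1,t)$ and are built from one profile. Define $F\in C^1(\R)$ by
\[
F(\xi)=1-|\xi|^p\quad\text{for }|\xi|\le1,\qquad F(\xi+2)=-F(\xi).
\]
Then $F$ is $4$-periodic with mean zero, $|F|\le1$, and its minimum points form the set $2+4\Z$. Moreover
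\[
|F'(\xi)|=p\,\delta(\xi)^{p-1},\qquad\text{where }\delta(\xi)=\operatorname{dist}(\xi,2\Z).
\]
The next lemma takes care of small cylinders.

\begin{lemma}\label{lem:small}
Let $0<r\le1$, $H>0$, $\lambda\ge1$, and let $w=w(x_1,t)$ be Lipschitz in $Q_{2r}(z)$. Suppose that
\[
\frac H\lambda\le\frac{\partial_{x_1}w}{F'(x_1)}\le\lambda H,\qquad|\partial_tw|\le\lambda H\qquad\text{a.e. in }Q_{2r}(z),
\]
and that $\partial_tw\ge H/\lambda$ at the points of this cylinder with $x_1\in2+4\Z$. Then for every $k$ the function $v=(w-k)_-$ satisfies
\[
\sup_{Q_r(z)}v^p+r^p\essup_{Q_r(z)}|Dv|^p\le C(N,p,\lambda)\fint_{Q_{2r}(z)}v^p\dz .
\]
\end{lemma}

\begin{proof}
We take $H=1$ and let constants depend on $N$, $p$ and $\lambda$. Let $\bar z=(\bar x,\bar t)$ minimize $w$ over the closure of $Q_r(z)$. We may assume $k>w(\bar z)$, since otherwise $v=0$ in $Q_r(z)$. Put
\[
G=r\big(\delta(\bar x_1)+r\big)^{p-1}\ge r^p .
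\]
In $Q_r(z)$ we have $v\le k-w(\bar z)$ and $r|Dv|\le CG$. Hence it suffices to find a set $S\subset Q_r(\bar z)\subset Q_{2r}(z)$ with $|S|\ge cr^{N+p}$ on which $w\le w(\bar z)-cG$.

Let $\xi_o$ be a point of $2+4\Z$ nearest to $\bar x_1$. Note that $F$ decreases as one moves from $\bar x_1$ to $\xi_o$.

Suppose $|\bar x_1-\xi_o|\ge r/2$. If $x_1$ lies between $\bar x_1$ and $\xi_o$ and $r/4<|x_1-\bar x_1|<r/2$, then
\[
w(\bar z)-w(x_1,\bar t)\ge\frac p\lambda\Big|\int_{x_1}^{\bar x_1}\delta(\xi)^{p-1}\,\mathrm{d}\xi\Big|\ge cG .
\]
Indeed, if $\delta(\bar x_1)\ge r$, then $\delta\ge\delta(\bar x_1)/2$ on the interval of integration. If $\delta(\bar x_1)<r$, we use that $\delta^{p-1}$ has integral at least $cr^p$ over any interval of length $r/4$. Since $|\partial_tw|\le\lambda$ and $G\ge r^p$, the estimate persists, with $c/2$, for $0<\bar t-t<c'r^p$ and $c'$ small. This defines $S$.

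Suppose instead $|\bar x_1-\xi_o|<r/2$. Then $G\le Cr^p$ and $w(\xi_o,\bar t)\le w(\bar z)$. For $|x_1-\xi_o|<c'r$ with $c'\le\frac12$, and for $\frac12r^p<\bar t-t<r^p$,
\[
w(x_1,t)\le w(\xi_o,t)+\lambda(c'r)^p\le w(\bar z)-\frac{r^p}{2\lambda}+\lambda(c'r)^p .
\]
A small $c'$ again gives the required set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex1}}
From now on constants depend only on $N$ and $p$. Let
\[
u(x,t)=e^{-t}f(x_1),\qquad f(\xi)=F(\xi)+\tfrac12\operatorname{sign}(\xi-1)\,|F(\xi)| .
\]
Both $u(x,t)$ and $-u(x+2e_1,t)$ have the form $w=e^{-t}a(x_1)F(x_1)$, where $a$ takes the values $\frac12$ and $\frac32$ and is constant between consecutive zeros of $F$. To prove $u\in\fA_p$ it is therefore enough to check \eqref{eq:star} for such a $w$, at any $z=(y,s)$.

For $r\le1$, Lemma~\ref{lem:small} applies with $H=e^{-s}$ and $\lambda=2\exp(2^p)$. For $r>1$, put $H=\exp(r^p-s)$. In $Q_r(z)$ we have $|w|\le\frac32H$ and $|Dw|\le\frac32pH$. So we may assume $k>-\frac32H$, and then $v=(w-k)_-\le k+\frac32H$ in $Q_r(z)$. The set
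\[
Q_{4r}(z)\cap[F(x_1)\le-\tfrac12]\cap[t<s-3r^p]
\]
has measure at least $cr^{N+p}$. On it $w\le-\frac14\exp(2r^p)H\le-\frac14(6+r)H$, that is, $v\ge k+\frac32H+\frac14rH$. This proves \eqref{eq:star}.

On $(1,\infty)$ the function $f$ is $4$-periodic, with mean $\mu>0$. For $t\in[0,1]$ and $k\to\infty$,
\[
\Phi(t):=\fint_1^5\big(k-e^{-t}f(\xi)\big)^p\,\mathrm{d}\xi=k^p-p\mu e^{-t}k^{p-1}+O(k^{p-2}).
\]
Fix $k\ge2$ with $\Phi(1)>\Phi(0)$. Suppose $\eqref{eq:B}_-$ holds with some constant $\gamma'$. Use it with $s=T=1$, $y=(R+1)e_1$ and $\rho=R-\sqrt R$, divide by $|K_R|$, and let $R\to\infty$. The last term tends to zero, and we get $\Phi(1)\le\Phi(0)$, a contradiction. On $(-\infty,1)$ the function $-f$ is periodic with mean $\mu$. So the same argument for $-u$, with $y=(1-R)e_1$, rules out $\eqref{eq:B}_+$. \qed

\subsection{Proof of Theorem~\ref{thm:ex2}}
We construct a function whose logarithm behaves, as $t\downarrow0$, like a random walk with positive drift.

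\emph{Step 1. The walk.} Fix an even integer $b\ge2$ with $\kappa:=6p/(b-1)\le2^{-p-1}$. For $n\ge0$ let
\[
h_n(x_1)=\sum_{j=0}^{n-1}\big(1+6F(b^jx_1)\big),\qquad\text{so that}\quad|h_n'|\le\kappa b^n .
\]
For $i<j$, the shift by $2b^{-i}$ changes the sign of $F(b^ix_1)$ and preserves $F(b^jx_1)$. These $4$-periodic functions are thus orthogonal on $(0,4)$, and $\fint_0^4|h_n-n|^2\dx_1\le36n$. Hence
\begin{equation}\label{eq:drift}
h_n\to+\infty\quad\text{locally in measure.}
\end{equation}

Call the intervals $[4ib^{-n},4(i+1)b^{-n}]$, $i\in\Z$, the \emph{$n$-intervals}. For $l\in\R$ let $\psi(\sigma)=e^{-|\sigma-l|/200}$. We claim that for every $m$-interval $I$,
\begin{equation}\label{eq:visits}
\sum_{n\ge m}\int_I\psi(h_n)\dx_1\le800\,|I| .
\end{equation}
Let $\Psi$ be the primitive of $\psi$ with range $(0,400)$. Let $J$ be an $n$-interval, and let $\psi_J$ be the value of $\psi(h_n)$ at its midpoint. On $J$ the oscillation of $h_n$ is at most $4\kappa\le1$, while $h_{n+1}-h_n$ has mean $1$ and modulus at most $7$. So for $x_1\in J$ and $\sigma$ between $h_n(x_1)$ and $h_{n+1}(x_1)$ we have $|\psi(\sigma)/\psi_J-1|\le e^{8/200}-1<\frac1{20}$. By the mean value theorem,
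\[
\int_J\big(\Psi(h_{n+1})-\Psi(h_n)\big)\dx_1\ge\Big(1-\frac7{20}\Big)\psi_J|J|\ge\frac12\int_J\psi(h_n)\dx_1 .
\]
Sum over the $n$-intervals $J\subset I$, and then over $n\ge m$. The left-hand side telescopes, and \eqref{eq:visits} follows.

\emph{Step 2. The construction.} Let $\phi:\R\to\R$ be the continuous function which equals $2i$ on $[2i-\frac12,2i+\frac12]$ for each $i\in\Z$, and has slope $2$ elsewhere. Then $|\phi(\xi)-\xi|\le\frac12$. Put $t_n=\sum_{j\ge n}b^{-jp}$, so that $t_0>1$ and $t_n\le2b^{-np}$. In the variables
\[
\xi=b^nx_1\in\R,\qquad\tau=b^{np}(t-t_{n+1})\in[-1,1],
\]
define
\[
w_n=h_n\big(b^{-n}\phi(\xi)\big)+(6-5\tau)\big(1+F(\xi)\big)+\tau .
\]
The first term differs from $h_n(x_1)$ by at most $\frac12$. Its $\xi$-derivative vanishes where $\delta(\xi)<\frac12$, and elsewhere has modulus at most $2\kappa\le\frac12|F'(\xi)|$. Therefore
\begin{equation}\label{eq:wn}
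\begin{gathered}
|w_n-h_n|\le24,\qquad\frac12\le\frac{\partial_\xi w_n}{F'(\xi)}\le12,\qquad|\partial_\tau w_n|\le9,\\
\partial_\tau w_n=1\quad\text{for }\xi\in2+4\Z .
\end{gathered}
\end{equation}
At the time $t_{n+1}$ we have $w_n\ge h_{n+1}+\frac92$ and $w_{n+1}\le h_{n+1}+\frac72$. By the bound on the time derivatives,
\begin{equation}\label{eq:jump}
w_{n+1}\le w_n\qquad\text{for }t_{n+1}-\tfrac1{18}b^{-(n+1)p}\le t\le t_{n+1}.
\end{equation}
Now define $U$ in $E$ by
\[
U=0\quad\text{for }t\le0,\qquad U=e^{w_n}\quad\text{for }t_{n+1}<t\le t_n .
\]

\emph{Step 3. The energy inequalities.} We verify \eqref{eq:star} for $v=(U-k)_-$ and $z=(y,s)$, with $\Lambda=\Lambda(N,p)$. This is trivial if $k\le0$ or $s\le0$. So let $k>0$ and $t_{m+1}<s\le t_m$.

Suppose first that $r<\frac1{36}b^{-m-1}$. We bound separately the contributions of the parts of $Q_r(z)$ above and below the time $t_{m+1}$. By \eqref{eq:wn}, the oscillation of $w_m$ on $Q_{2r}(z)$ is bounded in terms of $p$. Hence, after parabolic rescaling by $b^m$, Lemma~\ref{lem:small} applies to $e^{w_m}$ in $Q_{2r}(z)$, with $H=e^{w_m(z)}$ and $\lambda=\lambda(p)$. By \eqref{eq:jump}, $U\le e^{w_m}$ in this cylinder, so that $(e^{w_m}-k)_-\le v$ there, with equality for $t>t_{m+1}$. The upper part thus contributes at most $C\fint_{Q_{2r}(z)}v^p\dz$.

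The lower part, if non-empty, lies in $Q_r(y,t_{m+1})$. In $Q_{2r}(y,t_{m+1})\subset Q_{3r}(z)$ we have $U=e^{w_{m+1}}$, and Lemma~\ref{lem:small} applies after rescaling by $b^{m+1}$. This part contributes at most $C\fint_{Q_{3r}(z)}v^p\dz$.

Suppose next that $r\ge\frac1{36}b^{-m-1}$. Then $s\le2(36br)^p$. For $\Lambda\ge144b$, at least half of $Q_{\Lambda r}(z)$ lies in $[t\le0]$, where $v=k$. As $v\le k$ everywhere, it suffices to show that
\begin{equation}\label{eq:carleson}
\int_{Q_r(z)}|Dv|^p\dz\le Ck^pr^N .
\end{equation}
Take $l=\ln k$ in the definition of $\psi$. For $t_{n+1}<t\le t_n$, \eqref{eq:wn} gives
\[
|Dv|^p\le Cb^{np}e^{pw_n}\chi_{[w_n<l]}\le Cb^{np}k^p\psi(w_n)\le Cb^{np}k^p\psi(h_n).
\]
This time interval has length $b^{-np}$, and only the indices $n\ge m$ occur in $Q_r(z)$. The interval $(y_1-r,y_1+r)$ is covered by $m$-intervals of total length at most $2r+8b^{-m}\le Cr$. Thus \eqref{eq:carleson} follows from \eqref{eq:visits}.

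\emph{Step 4. Conclusion.} The function $U$ is bounded for $t\ge\varepsilon$. Choose $L>0$ with $U\le\varepsilon L$ there, and set $u=\min\{U/L,1\}$. This function is bounded and Lipschitz in $x$ for each $t$, and $|Du|\in L^p_{\rm loc}(E)$ by Step 3. We have
\[
(u-k)_-=L^{-1}(U-kL)_-\quad\text{for }k\le1,\qquad(u-k)_-=(u-1)_-+(k-1)\quad\text{for }k>1 .
\]
Hence \eqref{eq:star} holds for $u$ at all levels, with a constant independent of $L$. By Lemma~\ref{lem:criterion}, $u\in\fA_p^-(E,\gamma)$ with $\gamma=\gamma(N,p)$. By \eqref{eq:drift} and \eqref{eq:wn}, $u(\cdot,t)\to1$ in $L^1_{\rm loc}(\R^N)$ as $t\downarrow0$.

Finally, take $\rho=\frac18$ and $\varepsilon<\frac12\delta_o\rho^p$ in \eqref{eq:slice}, and let $s\downarrow0$. The result is $1\le C\varepsilon$, which fails for small $\varepsilon$. \qed

\end{document}
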